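# The complexity of soundness in workflow nets with data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Soundness is the basic correctness criterion for workflow nets: whatever has happened so far, all running cases can still be completed with nothing left behind. Its complexity is known when tokens are indistinguishable. Real cases carry data and identifiers, and either ordered data or fresh identifiers make Petri net reachability undecidable. We show that classical, generalised and structural soundness nevertheless remain decidable, under a well-quasi-ordering condition that covers ordered data, fresh identifiers, and relations of bounded depth between objects. If each token carries at most one datum, generalised soundness is even elementary: it is EXPSPACE-complete without fresh identifiers and 2EXPSPACE-complete with them. It becomes undecidable at unbounded depth, and when fresh identifiers are combined with a single shared resource.

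## 1 Introduction

A *workflow net* describes a business process as a Petri net with an initial place $\mathsf i$ and a final place $\mathsf f$ [Aal97]. Each token initially in $\mathsf i$ is a *case*, such as an order or a claim. The net is *$k$-sound* if every marking reachable from $k\cdot\mathsf i$ can reach $k\cdot\mathsf f$. *Classical soundness* asks for 1-soundness and no useless transition. *Generalised soundness* asks for $k$-soundness for all $k\ge1$, and *structural soundness* for some $k\ge1$.

The last two problems were proved decidable in [HSV04, TM05]. Blondin, Mazowiecki and Offtermatt [BMO22] showed that generalised soundness is PSPACE-complete and that the other two problems are EXPSPACE-complete.

**Data and identifiers.** These results concern indistinguishable tokens. Such tokens cannot say that a payment belongs to a particular order, although mistakes of this kind are a main reason to study several cases at once.

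The standard remedies put data on tokens [LNORW08], create fresh names [RF11], or relate objects through tuples of identifiers [WRMP24]. They are costly. Reachability is undecidable with ordered data [LNORW08] and with fresh names [RF11]. Coverability is not primitive recursive even if data can only be compared for equality [LT17]. Generalised soundness looks harder than both, since it asks a reachability question at every marking reachable from infinitely many initial markings.

**Earlier work.** The positive results that we know restrict the setting. They treat one case with finitely many variables [LFM18], objects that are indistinguishable within each type [LMR21], cases that share anonymous resources [MR11, SS13], or nets that are correct by construction [WRMP24]. Undecidability is known for identifier soundness [WRMP24], for cases that create and consume resources [MR11], and for generalised soundness with resets [BFHMO24].

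The closest positive results on Petri nets with data concern reachability in reversible nets [GL24] and mutual reachability with equality data [KL24]. Both deal with two given markings, in nets without fresh names.

**Contribution and organisation.** We call a net *tame* if its markings are well-quasi-ordered in the sense of Section 2. For tame nets without shared resources, we prove that all three soundness problems are decidable (Sections 3, 4 and 7). No bound on the number of cases, objects or tokens is assumed. Sections 5, 6 and 8 complete the following picture.

| A token carries | Generalised soundness |
|---|---|
| nothing | PSPACE-complete [BMO22] |
| one value, ordered or not | **EXPSPACE-complete** |
| one value, ordered or not, which may be fresh | **2EXPSPACE-complete** |
| a tuple of identifiers, at bounded depth | **decidable, not primitive recursive** |
| a pair of values, even if none is fresh | **undecidable** |

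Generalised soundness of tame nets also remains decidable with shared resources, provided that no fresh names are created. With both features it is undecidable.

The proofs rest on one observation. In a sound net, if a reachable marking contains a part that can complete, then that part can be completed first. Hence the reachable markings are essentially closed under subtraction, which forces them to be finitely generated.

Several ingredients have precedents. Finite generation of subtractive submonoids of $\mathbb N^d$ is classical [ES69], and the related structure of cyclic Petri nets is studied in [BF97]. Searching for an invariant and a counterexample in parallel follows [Ler10]. Moving a vector between data values by subtraction appears in [HLT17, HL18]. We use the Steinitz Lemma on two levels as in [EHK18], and separate large from small counters as in [Rac78, Ler13]. The lower bounds of Section 6.2 build on the reset construction of [BMO22] and the counter of [MM82].

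## 2 Preliminaries

### 2.1 Petri nets with data

Data values are rational numbers, called *atoms*. We fix a group $G$ of *renamings*: either all bijections of $\mathbb Q$ (*equality data*) or all increasing bijections (*ordered data*). In both cases, finitely many atoms can be moved off any finite set by a renaming that fixes finitely many other given atoms.

There are finitely many places, each with an arity. A *token* is an expression $p(a_1,\dots,a_n)$, where $p$ has arity $n$ and the $a_j$ are atoms. A *marking* is a finite multiset of tokens, written additively. We write $|m|$ for its number of tokens, $\mathrm{at}(m)$ for its set of atoms, and $\le$ for multiset inclusion. Further, $m\preceq m'$ means that $gm\le m'$ for some $g\in G$, and $m\cong m'$ means that $gm=m'$ for some $g\in G$. Both relations are decidable. Up to $\cong$, there are finitely many markings of each size, and they can be listed.

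A *transition* $t$ consists of markings ${}^\bullet t$ and $t^\bullet$ and a set of *fresh* atoms, which occur in $t^\bullet$ but not in ${}^\bullet t$. Its *instances* are its images under $G$. A net has finitely many transitions, with multiplicities in binary. A *step* has the form
$${}^\bullet t+x\;\to\;t^\bullet+x,$$
where $t$ is an instance whose fresh atoms do not occur in $x$. Renamings preserve steps. Up to $\cong$, a marking has finitely many successors, and they are computable.

Throughout, $W\ge2$ bounds $|{}^\bullet t|$ and $|t^\bullet|$ for all $t$. We write transitions as rules ${}^\bullet t\Rightarrow t^\bullet$. A rule stands for all equalities and orderings of its letters that respect the stated conditions. A net is *unary* if all its places have arity 0 or 1. Unary nets include unordered and ordered data Petri nets and $\nu$-Petri nets.

**Lemma 1.** If $m\to^*m'$, then for every $x$ there is $g\in G$ with $m+x\to^*gm'+x$. If $m'$ has no atoms, or the net has no fresh atoms, then $m+x\to^*m'+x$.

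*Proof.* Rename the run so that the fresh atoms of its first step avoid $\mathrm{at}(x)$, fixing $\mathrm{at}(m)$ and the other atoms of that step. The step can now be taken in the presence of $x$. Continue by induction. Without fresh atoms no renaming is needed. ∎

### 2.2 Workflow nets and soundness

A *workflow net* has distinct nullary places $\mathsf i$ and $\mathsf f$. It may have further nullary *resource places*, with an initial marking $r$. If there are none, then $r=0$. We require:

- **(W1)** No transition produces in $\mathsf i$ or consumes from $\mathsf f$.
- **(W2)** Every transition consumes a token and produces a token outside the resource places.

We need the usual connectivity requirement only through (W2). It can be restored in all our lower bounds by adding transitions that read a new place which is never marked.

The net is *$k$-sound* if $r+k\mathsf i\to^*m$ implies $m\to^*r+k\mathsf f$. It is *classically sound* if it is 1-sound and each transition fires in some run from $r+\mathsf i$. It is *generalised sound* if it is $k$-sound for all $k\ge1$, and *structurally sound* if it is $k$-sound for some $k\ge1$.

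**Example.** Consider the rules $\mathsf i\Rightarrow\mathsf{order}(a)+\mathsf{bill}(a)$ with $a$ fresh, $\mathsf{order}(a)+\mathsf{bill}(a)\Rightarrow\mathsf f$, and $\mathsf{bill}(a)+\mathsf{bill}(b)\Rightarrow2\,\mathsf{bill}(b)$. This net is 1-sound. It is not 2-sound, since $2\mathsf i$ reaches the dead marking $\mathsf f+\mathsf{order}(a)+\mathsf{bill}(b)$ with $a\ne b$. Erasing the data hides the error, because the resulting net is generalised sound.

### 2.3 Tame nets

Let $R$ be the set of markings reachable from $r+k\mathsf i$ for some $k\ge0$. We write ${\downarrow}X$ for the downward closure of $X$. For a finite set $Z$ of markings, let
$$\mathrm{Av}(Z)=\{m: z\not\preceq m\text{ for all }z\in Z\}.$$
A workflow net is *tame* if $R\subseteq\mathrm{Av}(Z)$ for some finite $Z$ such that $\preceq$ is a well-quasi-order (wqo) on $\mathrm{Av}(Z)$. Our algorithms do not need to know $Z$.

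The *object graph* of a marking has its atoms as vertices. Two distinct atoms are adjacent if they occur in a common token. A net has *bounded depth* if the simple paths in the object graphs of $R$ have bounded length. For instance, customers with any number of orders, each with any number of items of its own, give bounded depth. The following is standard [LNORW08, Din92, Mey08].

**Proposition 2.** Unary nets are tame. So are nets of bounded depth with equality data.

*Proof.* Up to $\cong$, a unary marking is a vector together with a word or multiset of vectors. The lemmas of Dickson and Higman apply, with $Z=\emptyset$.

A path on $h+1$ vertices is witnessed by at most $h$ tokens, so excluding it defines a set $\mathrm{Av}(Z)$. Depth-first search shows that the remaining object graphs have tree-depth at most $h$. We show by induction on $h$ that such markings are wqo, over any finite set of places. For $h=0$, use Dickson's lemma. Otherwise, each connected component has an atom whose deletion leaves tree-depth at most $h-1$. Erase that atom from the tokens and record its positions in the place names. By induction, connected markings are wqo. Higman's lemma extends this to multisets of components. ∎

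We often use the fact that a $G$-invariant wqo set has finitely many $\le$-minimal elements up to $\cong$.

**Lemma 3.** If a net is tame, then ${\downarrow}R$ is wqo, is closed under steps and under adding $\mathsf i$, and equals $\mathrm{Av}(Z)$ for some finite $Z$.

*Proof.* The closure properties follow from Lemma 1. If $Z_0$ witnesses tameness, then ${\downarrow}R\subseteq\mathrm{Av}(Z_0)$. Add to $Z_0$ the minimal elements of $\mathrm{Av}(Z_0)\setminus{\downarrow}R$. ∎

## 3 Classical soundness

A marking $m$ is *sound with value $k$* if every marking reachable from $m$ can reach $r+k\mathsf f$. The value is unique, as $r+k\mathsf f$ enables nothing. The familiar proof that sound nets are bounded [Aal97] extends to data.

**Lemma 4.** If $m_1$ and $m_2$ are reachable from a sound marking and $m_1\preceq m_2$, then $m_1\cong m_2$.

*Proof.* Let $k$ be the value and write $m_2=gm_1+x$. Since $gm_1\to^*r+k\mathsf f$, Lemma 1 and soundness give
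$$m_2\to^*r+k\mathsf f+x\to^*r+k\mathsf f.$$
If $x\ne0$, the second run is nonempty. By (W2), its last step produces a token in $\mathsf f$. By (W1), it then ends with more than $k$ tokens there, which is a contradiction. ∎

The procedure $\mathrm{Test}(m)$ explores the markings reachable from $m$, breadth first and up to $\cong$. If it finds two markings that violate Lemma 4, then $m$ is not sound. If the exploration ends, the resulting finite graph shows whether $m$ is sound, with which value, and which transitions can fire.

The procedure is correct whenever it halts. It halts if the markings reachable from $m$ are wqo, and so on all of ${\downarrow}R$ in a tame net. Applying it to $r+k\mathsf i$ gives the following.

**Theorem 5.** For tame nets, $k$-soundness and classical soundness are decidable.

## 4 Generalised soundness

**Theorem 6.** Generalised soundness is decidable for tame nets without resources, and for tame nets without fresh atoms.

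By Theorem 5, unsoundness is semi-decidable. We show that soundness always has a finite certificate that can be checked.

### 4.1 States and subtraction

We record the number of cases in a new nullary place $\mathsf u$, which no transition touches. Markings over the extended set of places are called *states*. Let $e=\mathsf f+\mathsf u$, which represents a finished case. An *arrival* adds $\mathsf i+\mathsf u$ to a state.

A state $c$ *completes* if $c\to^*r+c(\mathsf u)\,e$. Since $\mathsf f$ and $\mathsf u$ are never consumed, $c$ completes iff $c+e$ does. Define
$$S=\{c:\ r+k(\mathsf i+\mathsf u)\to^*c+je\ \text{ for some } j,k\ge0\}.$$
This set is closed under renamings, steps, arrivals and removal of $e$. The net is generalised sound iff every state of $S$ completes. Moreover, ${\downarrow}S$ consists of the markings of ${\downarrow}R$ with any number of tokens added to $\mathsf u$.

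**Lemma 7.**

1. If $c$ completes and $c+x\in S$, then $r+x\in S$.
2. In a generalised sound net without resources, every state of ${\downarrow}S$ that completes belongs to $S$.

*Proof.* (1) By Lemma 1, $c+x\to^*r+x+c(\mathsf u)\,e$.

(2) Suppose that $c$ completes and $c+x\in S$. By (1), $x\in S$, so $x$ completes. Applying (1) to $x$ gives $c\in S$. ∎

### 4.2 Certificates

For a set $B$ of states, let $\langle B\rangle$ be the set of finite sums of renamed members of $B$. The summands may share atoms, and the empty sum is allowed. For finite sets $Z,A,B$ of states, put
$$\mathrm{Inv}=\mathrm{Av}(Z)\cap\{gc+x: g\in G,\ c\in A,\ x\in\langle B\rangle\}.$$
The triple $(Z,A,B)$ is a *certificate* if:

- **(C1)** $\mathrm{Inv}$ contains $r$ and is closed under steps and arrivals.
- **(C2)** Every $c\in A$ completes, and so does $r+b$ for every $b\in B$.

By (C2) and Lemma 1, every state of $\mathrm{Inv}$ completes, one summand after another. By (C1), $\mathrm{Inv}$ contains every state reachable from any $r+k(\mathsf i+\mathsf u)$. So a net with a certificate is generalised sound.

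Condition (C2) is semi-decidable, as it asks for finitely many runs.

**Lemma 8.** Condition (C1) is decidable.

*Proof.* Membership in $\mathrm{Inv}$ is decidable by trying all partitions of a state. Treat arrivals as a transition that consumes nothing. Let $\beta$ bound the sizes in $A\cup B$, and let $\zeta$ bound those in $Z$. We claim that it suffices to check closure on states with at most $\beta(1+W+\zeta)$ tokens.

Suppose this check succeeds. Let $y=y_0+\dots+y_n\in\mathrm{Inv}$, where $y_0$ comes from $A$ and the other summands from $B$, and let $y\to y'$. Select $y_0$ and at most $W$ summands that cover the consumed tokens. If $y'$ contains a renamed member of $Z$, select at most $\zeta$ more summands, covering those tokens of that occurrence which lie in unselected summands.

The sum $\hat y$ of the selected summands belongs to $\mathrm{Inv}$ and enables the same instance, say $\hat y\to\hat y'$. By the check, $\hat y'\in\mathrm{Inv}$. Hence $y'$ contains no member of $Z$, since otherwise $\hat y'$ would. Finally, $y'$ is $\hat y'$ plus the unselected summands. So $y'\in\mathrm{Inv}$. ∎

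*Proof of Theorem 6.* It remains to find a certificate for a generalised sound net. By Lemma 3, ${\downarrow}S$ is wqo and equals $\mathrm{Av}(Z)$ for some finite $Z$. Let $P=\{x:r+x\in S\}$. Let $A$ represent the minimal elements of $S$, and let $B$ represent the minimal nonzero elements of $P$. Both sets are finite, and (C2) holds. We show that $\mathrm{Inv}=S$, which gives (C1).

If $b,x\in P$ and $b\le x$, then Lemma 7(1), applied to $r+b$, gives $x-b\in P$. Hence $P\subseteq\langle B\rangle$. Every state of $S$ has the form $c+x$ with $c$ minimal in $S$, and then $x\in P$ by the same lemma. So $S\subseteq\mathrm{Inv}$.

Without resources, the converse is Lemma 7(2). Without fresh atoms, let $c\in S$ and $x_1,\dots,x_n\in P$. Start with enough cases. Execute in turn the runs that produce $r+x_1,\dots,r+x_n$, and then the run that produces $c$. By Lemma 1, the result is $c+x_1+\dots+x_n$ plus finished cases. So $\mathrm{Inv}\subseteq S$. ∎

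## 5 Bounds on reachable states

In this section the net is unary and has no resources. *Exponential* means $2^{\mathrm{poly}(n)}$ and *doubly exponential* means $2^{2^{\mathrm{poly}(n)}}$, where $n$ is the size of the net. Our aim is the following.

**Proposition 9.** There is a bound $K$, exponential without fresh atoms and doubly exponential in general, with the following property. If the net is generalised sound, then every state of $S$ is a sum of states of $S$ with at most $K$ tokens each.

### 5.1 Two classical bounds

We use the maximum norm. The Steinitz Lemma says that vectors of $\mathbb R^d$ with norm at most $M$ and sum 0 can be ordered so that all partial sums have norm at most $dM$ [GS80]. Put $\mathrm{st}(d,M)=(2dM+1)^d$.

**Lemma 10.** A finite family of vectors of $\mathbb Z^d$ with norm at most $M$ and sum 0 can be partitioned into groups that have sum 0 and at most $\mathrm{st}(d,M)$ members.

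*Proof.* If the family is larger than this, two proper prefixes of its Steinitz ordering have equal sums. Split off the vectors between them and apply induction to both parts. ∎

**Lemma 11** ([Rac78]). Consider a Petri net without data, with $d$ places and weights at most $W$. If a vector of norm at most $L$ can be covered from a marking, then it can be covered by a run of length at most $(W+L)^{2^{\mathrm{poly}(d)}}$. This bound does not depend on the marking.

### 5.2 Columns

Let $d$ be the number of unary places. The *column* $c(a)\in\mathbb N^d$ counts the tokens of $c$ that carry the atom $a$. We write $v@a$ for the state with column $v$ at $a$ and nothing else. Let $V$ be the set of all columns of states of $S$.

A transition is *useful* if some state of $S$ enables one of its instances. A *move* is a pair $(t,a)$, where $t$ is useful and $a$ is one of its atoms. It takes a vector $v\ge{}^\bullet t(a)$ to $v-{}^\bullet t(a)+t^\bullet(a)$. If $a$ is fresh, the move is a *birth* and applies only to $v=0$. The other moves are *ordinary*, and they form a Petri net without data.

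Given a state, an atom $b$ and a bounded interval $J$, an increasing bijection puts $b$ inside $J$ and all other atoms of the state outside $J$. After that, replacing $b$ by any atom of $J$ is again a renaming. We call this *placing the state around $J$*. It also applies to a state together with an instance that it enables.

**Lemma 12.**

1. If $c,c'\in S$ share no atom, then $c+c'\in S$.
2. $V$ is the set of vectors reachable from 0 by moves.
3. A state is in ${\downarrow}S$ iff each of its columns is in ${\downarrow}V$ and each of its nullary tokens is in ${\downarrow}S$.

*Proof.* (1) Rename a run producing $c'$ so that it avoids $\mathrm{at}(c)$, fixing $\mathrm{at}(c')$. Execute it after a run producing $c$.

(2) A step changes each column by a move or not at all. Conversely, $0\in V$, and births lead into $V$ because their transitions are useful.

Let $(t,b)$ be an ordinary move that applies to $c(a)$, where $c\in S$. Take $c'\in S$ enabling an instance of $t$. Place it around an interval containing $a$ and $\mathrm{at}(c)$, with $b\notin\mathrm{at}(c)\cup\{a\}$. Then $c+c'\in S$ by (1). This state enables that instance, and also the instance with $a$ in place of $b$. The latter applies the move to $c(a)$.

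(3) The condition is clearly necessary. For sufficiency, choose a witness in $S$ for each column and each nullary token. Rename the witnesses so that the columns sit at the required atoms and no atom is shared. Then apply (1). ∎

### 5.3 An algebraic description of $S$

For the rest of this section, assume that the net is generalised sound. By Lemma 7(1), $c,c+x\in S$ implies $x\in S$.

Call a state *regular* if all its columns are in $V$. Take a symbol $[v]$ for each nonzero $v\in V$ and a symbol $[p]$ for each nullary place $p$, and put $[0]=0$. For a regular state $c$, let
$$[c]=\sum_a[c(a)]+\sum_p c(p)\,[p].$$
Let $H$ be the abelian group generated by these symbols, subject to the relations $[c]=0$ for $c\in S$. The equalities below are in $H$.

**Lemma 13.**

1. If $v,w\in V$ and $v\le w$, then $w-v\in V$ and $[w]=[v]+[w-v]$.
2. A regular state $c$ is in $S$ iff $[c]=0$.
3. For each ordinary move $\mu$ there is $[\mu]\in H$ such that $[v']-[v]=[\mu]$ whenever $\mu$ takes $v\in V$ to $v'$.

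*Proof.* Let $c\in S$, $v\in V$, $v\le c(a)$ and $b\notin\mathrm{at}(c)$. We first show that
$$c-v@a+v@b\in S.\tag{$*$}$$
Place a witness for $v\in V$ around an interval containing $a$, $b$ and $\mathrm{at}(c)$. This gives a state $h$, with all its atoms outside the interval, such that $v@a+h$ and $v@b+h$ are both in $S$. By Lemma 12(1), $c+v@b+h\in S$. Subtracting $v@a+h$ proves $(*)$.

(1) Apply $(*)$ to a state with $c(a)=w$.

(2) By $(*)$, whole columns can be moved to unused atoms. So membership of $c$ in $S$ depends only on the formal sum defining $[c]$. By Lemma 12(1), the formal sums of states of $S$ are closed under addition. Hence, if $[c]=0$, the formal sum of $c$ is the difference of those of some $c_1,c_2\in S$. Rename $c_2$ away from $c$. Then $c+c_2$ has the formal sum of $c_1$ and so lies in $S$. Subtracting $c_2$ gives $c\in S$. The converse holds by definition.

(3) In the proof of Lemma 12(2), fix $c'$ once and for all, up to renaming. Suppose that $\mu$ takes $w=c'(b)$ to $w'$, and let $c(a)=v$. The two instances lead to states of $S$ that differ only at the atoms $(a,b)$, where their columns are $(v,w')$ and $(v',w)$. Thus $[v']-[v]=[w']-[w]$, which does not depend on $v$. ∎

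### 5.4 Minimal columns are small

**Lemma 14.** There is a bound $K_1$, exponential without fresh atoms and doubly exponential in general, with the following property. Every minimal nonzero $x\in V$ has at most $K_1$ tokens, and $[x]$ or $-[x]$ is a sum of at most $K_1$ terms $[\mu]$.

*Proof without fresh atoms.* All moves are ordinary, so $V$ is closed under addition and $x$ is a sum of effects of moves. Apply Lemma 10 to the unit vectors of $x$ and the negated effects. Take a group containing a unit vector. Its unit vectors sum to some $z$ with $0\ne z\le x$, and $z$ is the total effect of its moves.

Let each of these moves $\mu$ take some $v_\mu\in V$ to $v'_\mu$. Then $z+\sum v_\mu=\sum v'_\mu$. By Lemma 13, $z\in V$ and $[z]=\sum[\mu]$. Minimality gives $z=x$, so $K_1=\mathrm{st}(d,W)$ suffices.

*Proof in general.* All runs in this proof consist of ordinary moves. Every $v\in V$ has a run to 0: complete a state of $S$ having this column, and follow the column until it first becomes empty.

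Put $L_{d+1}=1$ and, for $j=d,\dots,0$,
$$N_j=L_{j+1}^{\,d},\qquad M_j=\mathrm{st}(d,WN_j),\qquad L_j=L_{j+1}+2WN_jM_j.$$
These numbers are doubly exponential.

Choose a maximal set $I$ of coordinates such that $x$ reaches a vector $\alpha$ whose entries on $I$ are all at least $L_{|I|}$. The empty set qualifies, so $I$ exists. Let $j=|I|$. By Lemma 11, we may take $\alpha$ to be reached by a run $\sigma$ of length at most $\rho$, where $\rho$ is doubly exponential and independent of $x$.

Project away the coordinates in $I$. Any projected run from $\alpha$ of length at most $2N_jM_j$ can be executed from $\alpha$ itself, and leaves all entries on $I$ at least $L_{j+1}$. It follows that no projected run from $\alpha$ reaches an entry of $L_{j+1}$ or more. Indeed, a shortest such run would have length at most $N_j$, and would contradict the maximality of $I$. So the projected reachability graph has at most $N_j$ vertices.

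Take a run $\tau$ from $\alpha$ to 0. Decompose its projection into a simple path $\tau_0$ and simple cycles. Consider the family consisting of:

- the unit vectors of $x$;
- the effects of the individual moves of $\sigma$ and $\tau_0$;
- the effects of the cycles, on all $d$ coordinates.

This family has sum 0 and norms at most $WN_j$. Partition it by Lemma 10 into zero-sum groups of size at most $M_j$. Call a group *special* if it contains a move of $\sigma$ or $\tau_0$. At most $\rho+N_j$ groups are special.

Consider a group that is not special, and let $z\le x$ be the sum of its unit vectors. Each of its cycles meets the projection of $\tau$. Joining the meeting points, in order, by simple paths gives a projected run of length at most $N_jM_j$ that meets all these cycles. Inserting the cycles gives a second run, of length at most $2N_jM_j$.

Both runs can be executed from $\alpha$. They end in vectors $\beta$ and $\beta-z$ of $V$, respectively. By Lemma 13, $z\in V$, and $-[z]$ is the sum of $[\mu]$ over the moves of these cycles. By minimality, $z=x$ or $z=0$.

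If $z=x$ for some such group, the lemma holds with the bound $N_jM_j$. Otherwise, all unit vectors lie in special groups, so $x$ has at most $(\rho+N_j)M_j$ tokens. Moreover, $-[x]$ is the sum of $[\mu]$ over the moves of $\sigma\tau$, and each group that is not special contributes 0. At most $(\rho+N_j)N_jM_j$ terms remain. So $K_1=(\rho+N_0)N_0M_0$ suffices. ∎

### 5.5 Splitting a state

*Proof of Proposition 9.* A *piece* is a nullary token or a state $x@a$, where $x$ is a minimal nonzero element of $V$. By Lemma 13(1), every regular state is a sum of pieces, every partial sum of these pieces is regular, and $[\cdot]$ is additive on them.

Let $D$ be the number of ordinary moves and nullary places, which is polynomial. Let $\pi\colon\mathbb Z^D\to H$ send the unit vectors to the elements $[\mu]$ and $[p]$. By Lemma 14, each piece $x$ has a vector $\psi(x)$ of norm at most $K_1$ with $\pi(\psi(x))=[x]$. Put $M=3WK_1^2$. Let $\Gamma$ be the group generated by the vectors of $\ker\pi$ that have norm at most $M$.

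We claim that every $c\in S$ has a decomposition into pieces whose $\psi$-values sum to an element of $\Gamma$. This holds for $\mathsf i+\mathsf u$ and for $e$, which both lie in $S$. So it holds for $k(\mathsf i+\mathsf u)$, and it is preserved by removing $e$.

Now suppose it holds for $c\in S$, and let $c\to c'$. Let $y$ be a sum of at most $W$ pieces of $c$ covering the consumed tokens. The same instance gives $y\to y'$, and $y'$ is regular by Lemma 12(2). Replace the pieces of $y$ by pieces of $y'$, of which there are at most $WK_1+W$. The sum of the $\psi$-values changes by a vector of norm at most $M$. Its image under $\pi$ is $[c']-[c]=0$. This proves the claim.

Apply Lemma 10 to the $\psi$-values of such a decomposition, together with generators of $\Gamma$ that cancel their sum. The pieces in each group form a regular state $y$ with $[y]=0$. By Lemma 13(2), $y\in S$. Hence $K=K_1\cdot\mathrm{st}(D,M)$ suffices. ∎

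## 6 The complexity of generalised soundness

**Theorem 15.** For unary nets without resources, generalised soundness is 2EXPSPACE-complete. Without fresh atoms it is EXPSPACE-complete. Both statements hold for equality data and for ordered data.

### 6.1 Membership

Let $K$ be the bound of Proposition 9. Let $B_K$ be the set of states with at most $K$ tokens that complete through states with at most $K^2$ tokens.

**Lemma 16.** The net is generalised sound iff both of the following hold:

1. $\mathsf i+\mathsf u\in\langle B_K\rangle$.
2. If $y\in{\downarrow}S$ is a sum of at most $W$ members of $B_K$, then all successors of $y$ lie in $\langle B_K\rangle$.

*Proof.* Assume both conditions. By induction, every state reachable from $k(\mathsf i+\mathsf u)$ lies in $\langle B_K\rangle$: at each step, apply (2) to summands that cover the consumed tokens. All states of $\langle B_K\rangle$ complete.

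Conversely, let the net be generalised sound. Each nonzero state of $S$ marks $\mathsf u$, because by (W2) it cannot reach 0. Proposition 9 therefore gives $|c|\le K\cdot c(\mathsf u)$ for all $c\in S$. Steps preserve $c(\mathsf u)$, so every state of $S$ with at most $K$ tokens lies in $B_K$. Thus $S\subseteq\langle B_K\rangle$, which gives (1). A state $y$ as in (2) completes, so it lies in $S$ by Lemma 7(2). Its successors then lie in $S$ as well. ∎

By Savitch's theorem, membership in $B_K$ is decidable in space polynomial in $K$ and the size of the net. The states in Lemma 16 have at most $W(K+1)$ tokens, so we can enumerate them and their partitions up to $\cong$.

It remains to test membership in ${\downarrow}S$. By Lemma 12, the useful transitions are found by saturation. We add a transition if each of its nullary input places is $\mathsf i$ or an output of a transition already found, and each of its input columns can be covered by the moves already found. Lemma 12(3) then decides membership.

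Only the part of a run after its last birth matters for covering a column. So each query is a coverability question without data, starting from 0 or from the result of a birth. Its target is at most doubly exponential, and Lemma 11 solves it in exponential space. Both upper bounds follow.

### 6.2 Hardness

We use equality data. Each rule has a constant number of letters, so the bounds transfer to ordered data.

A net is *conservative* if $|{}^\bullet t|=|t^\bullet|\ge1$ for all $t$. Given a conservative unary net $\mathcal M$ and a number $C$, the *pool problem* asks whether
$$\mathsf{start}+C\cdot\mathsf{pool}\to^*\mathsf{end}+C\cdot\mathsf{pool},$$
where the three named places are nullary.

**Lemma 17.** The pool problem is EXPSPACE-hard without fresh atoms, for $C$ in binary. It is 2EXPSPACE-hard with fresh atoms, for $C=2^{2^n}+1$ with $n$ in unary.

*Proof.* We describe $\mathcal M$ as a program. Its control location and Boolean variables are kept in nullary places. A *register* is a unary place holding one token. Tokens are taken from the pool and returned to it as needed. A requirement that fails blocks the run.

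*Without fresh atoms.* We simulate a Turing machine with $2^n$ cells. The cell with address $\alpha\in\{0,1\}^n$ is an atom $a$ carrying the tokens $\mathsf{bit}_{j,\alpha_j}(a)$ for $j\le n$, and one token for its symbol.

The program creates the cells in increasing order of address. To create cell $\alpha$, it guesses an atom $a$. For every $\beta<\alpha$, it guesses $b\ne a$ and requires all address tokens of $\beta$ at $b$. It then writes the new cell at $a$. By induction, each earlier address occurs at exactly one atom, so the checks succeed iff $a$ is unused.

To simulate a step, the program guesses an atom and compares its address with the head position, which is held in Boolean variables. On acceptance it enters $\mathsf{end}$, where it may return any other token to the pool. Exponentially many tokens suffice.

*With fresh atoms.* A register holding $a$ represents the number of tokens $\mathsf{unit}(a)$. Increments and decrements exchange such tokens with the pool. As in [RF11], a zero test replaces $a$ by a fresh atom. A wrong zero test abandons a unit for ever, which makes the target unreachable. So all tests on a successful run are correct.

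The program also has a store. It puts a number into the store by moving the register's atom to a place $\mathsf{cell}_s$ and giving the register a fresh atom. It fetches a number by moving an atom from $\mathsf{cell}_s$ into a register, which acts as a zero test of that register's old value.

The store is thus a multiset of pairs of a number and a symbol $s$. We keep the tape in it as pairs of a position and its content. To read the tape, the program fetches a pair and uses counter operations to require that its number equals the head position. A further counter holds the tape length, so that blank cells can be appended.

On acceptance, the program counts down the registers and the stored numbers, returns their tokens, and enters $\mathsf{end}$. A computation on $\ell$ cells needs $O(\ell^2)$ tokens. A doubly exponential pool therefore suffices for doubly exponential space. ∎

A *converter* between nullary places $X$ and $y$ exchanges one token of $X$ for $C$ tokens of $y$, in both directions. For $C$ in binary, it is the pair of transitions $X\Leftrightarrow C\cdot y$. For $C=2^{2^n}+1$, we use the following result.

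**Lemma 18** ([MM82, Lemmas 6 and 8]). Let $N=2^{2^n}$. In time polynomial in $n$, one can build a Petri net without data, closed under reversing transitions, with places $s,t,c,b$ such that $s+c$ reaches $t+c+Nb$. These two markings are the only ones reachable from $s+c$ that mark $s$ or $t$.

Write $\alpha=s+c$ and $\omega=t+c$, and delete all transitions with effect 0. Then $Nb$ enables no transition, since firing one in $\omega+Nb$ would contradict the lemma. In particular, no transition has an empty side.

Take two copies of this net, the second one primed. Make all their places unary, and let each transition act on a single atom. Add the rules
$$X\Leftrightarrow\alpha(a),\qquad \omega(a)+b(a)\Leftrightarrow\omega(a)+b'(a)+y,$$
$$\omega(a)\Leftrightarrow\omega'(a),\qquad \alpha'(a)\Leftrightarrow y,$$
where $a$ is fresh in $X\Rightarrow\alpha(a)$ and in $y\Rightarrow\alpha'(a)$.

Along any run, each atom active in the converter holds, for some $0\le j\le N$, one of the following:

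- $w+jb'$, where $w$ is reachable in the first copy from $\omega+(N-j)b$;
- $(N-j)b+w'$, where $w'$ is reachable in the second copy from $\omega'+jb'$.

To check this, consider the first form. No transition of the second copy is enabled, and $w+jb$ is reachable from $\alpha$. By Lemma 18, $w\ge\omega$ implies $w=\omega+(N-j)b$, while $w\ge\alpha$ implies $j=0$ and $w=\alpha$. So each rule preserves these forms or removes the atom entirely. The second form is symmetric.

Give such an atom weight $C-j\ge1$, give $X$ weight $C$, and give $y$ weight 1. Every rule preserves weight. By reversibility, each active atom can be turned entirely into tokens of $y$ without consuming any. Likewise, $X$ and $C\cdot y$ reach each other.

*Proof of the lower bounds in Theorem 15.* Given an instance of the pool problem, take the transitions of $\mathcal M$, a converter between $X$ and $\mathsf{fuel}$, and a separate converter between $Y$ and $\mathsf{pool}$. Add the rules
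$$\mathsf i\Rightarrow X+\mathsf{fuel},\qquad X+\mathsf{fuel}\Rightarrow Y+\mathsf{start},\qquad Y+\mathsf{end}\Rightarrow\mathsf f.$$
Also add *melting* rules, which turn any token in a place of $\mathcal M$ into $\mathsf{fuel}$. Tokens of $\mathcal M$ have weight 1, and $\mathsf i$ and $\mathsf f$ have weight $C+1$. All steps preserve weight, and all weights are positive.

Suppose the instance is positive. From any marking reachable from $k\mathsf i$, everything outside $\mathsf f$ can be turned into fuel. The amount is a multiple of $C+1$. Each batch of $C+1$ tokens can be taken through the successful run to one token of $\mathsf f$. So the net is generalised sound.

Conversely, suppose that $\mathsf i\to^*\mathsf f$. Just after the last use of $X+\mathsf{fuel}\Rightarrow Y+\mathsf{start}$, the marking is exactly $Y+\mathsf{start}$. Just before the end, it is exactly $Y+\mathsf{end}$. No token melts in between, since its weight could return only through that rule. Along this part of the run, replace $Y$ and the contents of its converter by their weight in pool tokens. What remains is a successful run of $\mathcal M$. ∎

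### 6.3 Nets of bounded depth

No such upper bound holds for tame nets in general.

**Proposition 19.** Generalised soundness is not primitive recursive, even for nets without resources whose object graphs are disjoint unions of stars.

*Proof.* A $\nu$-Petri net is a unary net with equality data in which each output atom is an input atom or is fresh. Deciding whether a place $\mathsf{goal}$ can be marked from $m_0$ in such a net is not primitive recursive [RF11]. We may assume that nothing consumes from $\mathsf{goal}$.

Write $m^c$ for $m$ with an extra argument $c$ on every token. Take the rule $(|m_0|+1)\,\mathsf i\Rightarrow\mathsf{run}(c)+m_0^c$, with all atoms fresh. For each transition $t$, keeping its fresh atoms, take
$$\mathsf{run}(c)+({}^\bullet t)^c+|t^\bullet|\,\mathsf i\;\Rightarrow\;\mathsf{run}(c)+(t^\bullet)^c+|{}^\bullet t|\,\mathsf f.$$
Finally, let every token outside $\mathsf{goal}$ and $\mathsf f$ turn into $\mathsf f$.

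Each atom $c$ is the centre of a star that runs its own copy of the given net, possibly losing tokens. The total number of tokens is preserved. Hence the new net is generalised sound iff $\mathsf{goal}$ cannot be marked in the given net. ∎

## 7 Structural soundness

**Theorem 20.** Structural soundness is decidable for tame nets without resources.

We return to markings, without the place $\mathsf u$. Suppose that $m$ and $m+x$ are sound, with values $j$ and $k$. Then $m+x\to^*j\mathsf f+x$, so $x$ is sound with value $k-j$.

Call a minimal nonzero sound marking a *prime*. By the above, every sound marking is a sum of primes whose values add up to its own. By (W2), every prime has positive value. The next lemma says that the sizes of primes have no large gaps.

**Lemma 21.** Let $U$ be downward closed and closed under steps, and let $n\ge1$. If $U$ contains a prime with more than $n$ tokens, then it contains a prime $b$ with $n<|b|\le W(n+1)$.

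*Proof.* Among the primes of $U$ with more than $n$ tokens, consider those of least value $k$. Among these, choose $b$ with a shortest run to $k\mathsf f$. This run is nonempty, because $k\mathsf f$ is prime only for $k=1$.

Let its first step be $b={}^\bullet t+x\to t^\bullet+x=b'$. Write $b'=b_1+\dots+b_\ell$ as a sum of primes, which all lie in $U$. Each $b_j$ uses a token of $t^\bullet$, since otherwise $b_j\le x<b$. Hence $\ell\le W$.

If $\ell=1$, then $b_1$ has value $k$ and a shorter run than $b$. If $\ell\ge2$, then each $b_j$ has value below $k$. In both cases, the choice of $b$ gives $|b_j|\le n$ for all $j$. Therefore $|b|\le|b'|+W\le W(n+1)$. ∎

*Proof of Theorem 20.* By dovetailing, search for a finite set $Z$ of markings and a number $n\ge1$ such that:

1. $\mathrm{Av}(Z)$ contains 0 and is closed under steps and under adding $\mathsf i$.
2. $\mathrm{Test}$ halts on every marking of $\mathrm{Av}(Z)$ with at most $W(n+1)$ tokens, and none of these markings with more than $n$ tokens is prime.

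The first condition is decidable by Lemma 8, with $A=\{0\}$ and $B$ the single tokens up to $\cong$. The second is semi-decidable. The search ends, since we can take $\mathrm{Av}(Z)={\downarrow}R$, which contains finitely many primes up to $\cong$.

By Lemma 21, all primes of $\mathrm{Av}(Z)$ have at most $n$ tokens. Suppose the net is $k$-sound. Then $k\mathsf i$ is a sum of primes. Distinct primes are incomparable, so these all equal $p\mathsf i$ for a single $p\le n$. Their values add up to $k$, so $p\mathsf i$ has value $p$, and the net is $p$-sound. It therefore suffices to test $k$-soundness for $k\le n$. ∎

The description of the sound numbers in [BMO22] also carries over.

**Corollary 22.** For a tame net without resources, the set of $k\ge1$ for which it is $k$-sound equals $\{jp:1\le j<J\}$, for computable $p\ge1$ and $J\in\mathbb N\cup\{\infty\}$.

*Proof.* Theorem 20 decides whether the set is empty, and otherwise finds its least element $p$. Its proof shows that each sound number $k$ is a multiple of $p$. By subtraction, the net is then also $(k-p)$-sound.

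Add new initial and final places, with the rules $\mathsf i'\Rightarrow p\mathsf i$ and $p\mathsf f\Rightarrow\mathsf f'$. The new net is tame, and it is $j$-sound iff the old one is $jp$-sound. Theorem 6 decides whether $J=\infty$. If not, Theorem 5 finds $J$. ∎

## 8 The limits of decidability

**Theorem 23.** With equality data, generalised soundness is undecidable for each of the following classes:

1. unary nets with fresh atoms and one resource token;
2. nets of arity at most two, with neither fresh atoms nor resources;
3. nets without resources whose object graphs are disjoint unions of paths.

For (1) and (3), we reduce from halting of a deterministic two-counter machine. It starts in $q_0$ with empty counters, and it empties them before entering its halting state $q_h\ne q_0$.

*Proof of (1).* Let $r=\mathsf{idle}$. The machine is started by
$$\mathsf{idle}+\mathsf i\Rightarrow q_0+\mathsf{reg}_1(a)+\mathsf{reg}_2(b),$$
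with $a,b$ distinct and fresh. Counter $j$ is the number of tokens $\mathsf{unit}(a)$, where $a$ is the atom in $\mathsf{reg}_j$. An increment turns $\mathsf i$ into such a unit, and a decrement turns such a unit into $\mathsf f$. A zero test replaces $a$ by a fresh atom. We add the rules
$$q+\mathsf{reg}_1(a)+\mathsf{reg}_2(b)\Rightarrow\mathsf{idle}+\mathsf f\qquad(q\ne q_h),$$
$$q_h+\mathsf{reg}_1(a)+\mathsf{reg}_2(b)+\mathsf{unit}(c)\Rightarrow\mathsf{idle}+2\mathsf f,$$
$$\mathsf{idle}+\mathsf{unit}(c)\Rightarrow\mathsf{idle}+\mathsf f.$$
The total number of tokens in $\mathsf i$, $\mathsf f$, $\mathsf{unit}$ and the control places is constant. A reachable marking with $q_h$ and no unit is dead. From every other reachable marking, we can return the resource, clear the units, and finish each remaining case by starting and aborting.

A wrong zero test leaves a unit that cannot be removed until the resource is returned. So a marking with $q_h$ and no unit is reachable, for some $k$, iff the machine halts. ∎

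*Proof of (2).* It is undecidable whether a finite set of tiles, with horizontal and vertical matching rules, tiles some torus [GK72]. For each tile $\tau$, put
$$m_\tau(a)=\mathsf{tile}_\tau(a)+\mathsf{right}(a,a)+\mathsf{up}(a,a),$$
and take the rules $\mathsf i\Rightarrow m_\tau(a)$ and $m_\tau(a)\Rightarrow\mathsf f$. We view the binary tokens as edges. A *fault* is one of the following markings:

- two tile tokens on one atom;
- a loop;
- an edge together with tiles at its ends that do not match;
- $\mathsf{right}(a,b)+\mathsf{up}(b,c)+\mathsf{up}(a,b')+\mathsf{right}(b',c')$ with $c\ne c'$.

A *switch* exchanges the targets of two edges in the same place. We allow a switch exactly when the marking contains a fault. Formally, for each fault $\varphi$ and each switch $x\Rightarrow x'$, we take the transition $y\Rightarrow y-x+x'$, where $y$ is the pointwise maximum of $\varphi$ and $x$. Up to renaming, there are finitely many such transitions.

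Two invariants hold. The total number of tokens in $\mathsf i$, $\mathsf f$ and the tile places is constant. At every atom, the in-degree and out-degree of each kind of edge equal the number of tile tokens.

Suppose a reachable marking has a tile and no fault. Then $\mathsf{right}$ and $\mathsf{up}$ are commuting permutations of a finite set and respect the matching rules. This yields a doubly periodic tiling, and so a tiling of a torus.

Hence, if no torus can be tiled, all switches are available as long as a tile remains. At most two switches create both loops at an atom carrying a tile, and that tile can then be finished. So the net is generalised sound.

Conversely, take a tiled torus with both sides at least 2. Start one case for each cell and one extra case, all on distinct atoms. The loops of the extra case enable all switches, so we can build the torus. Now finish the extra case. The resulting marking has no fault and is dead. ∎

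*Proof of (3).* Each case runs its own copy of the machine, with control token $q(a,b)$. It starts by
$$\mathsf i\Rightarrow q_0(a,b)+\mathsf{bot}(a)+\mathsf{bot}(b),$$
with $a,b$ distinct and fresh. The first counter is incremented by $q(a,b)\Rightarrow q'(a',b)+\mathsf{link}(a',a)$, with $a'$ fresh. It is decremented by $q(a,b)+\mathsf{link}(a,a')\Rightarrow q'(a',b)$, and tested for zero by reading $\mathsf{bot}(a)$. The second counter is symmetric. The last rule is $q_h(a,b)+\mathsf{bot}(a)+\mathsf{bot}(b)\Rightarrow\mathsf f$.

Different cases share no atom. The object graph of each case is a path, made of two lists joined by the control token. The simulation is exact. For every $k\ge1$, the net is therefore $k$-sound iff the machine halts. ∎

Thus bounded depth is the exact border among restrictions on object graphs that are closed under subgraphs.

**Corollary 24.** Let $\mathcal C$ be a class of finite graphs closed under subgraphs. Consider nets with equality data and no resources, promised to have all object graphs of $R$ in $\mathcal C$. Each of 1-soundness, generalised soundness and structural soundness is decidable for these nets iff $\mathcal C$ excludes some path.

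*Proof.* If $\mathcal C$ excludes a path, the nets are tame by Proposition 2, and Theorems 5, 6 and 20 apply. Otherwise $\mathcal C$ contains all disjoint unions of paths, and the last construction applies. ∎

## 9 Conclusion

Soundness remains decidable in the standard models of tokens with data, including models where reachability is undecidable. The reason is that soundness itself forces the reachable states to be closed under subtraction. For unary nets this yields tight elementary bounds: data raise the complexity of generalised soundness from PSPACE to EXPSPACE, and fresh identifiers raise it to 2EXPSPACE.

For classical and structural soundness with data, we have proved decidability only, and we leave their exact complexity open. We also leave open structural soundness in the presence of both data and shared resources.
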